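\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathcal L}
\newcommand{\df}{\overset{def}{=}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\step}[1]{\medskip\noindent\underline{#1}\ }

\begin{document}

\title[Sharp bilinear dispersive estimates]{Sharp bilinear dispersive estimates in dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the optimal rate of growth or decay in $L^q$, $2\le q\le\infty$, of the wave created by the quadratic interaction of two one-dimensional dispersive waves with data in weighted $L^2$ spaces. No assumption is made on the resonant sets. At every resonance of finite order, the upper and lower bounds agree, logarithms included. This sharpens, and in part corrects, estimates of Bernicot and Germain.
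\end{abstract}

\maketitle

\begin{quote}
\footnotesize\tableofcontents
\end{quote}

\section{Introduction}

\subsection{Linear and bilinear dispersive estimates}
Let $a$ be a smooth real function on $\R$ with $a''\neq0$. If $\widehat f$ is supported in a fixed compact set, then
\begin{equation}\label{disp}
\|e^{ita(D)}f\|_{q}\lesssim t^{-\theta}\|f\|_{q'},\qquad \theta\df\frac12-\frac1q,\quad 2\le q\le\infty .
\end{equation}
For $q<\infty$, real interpolation allows one to replace $\|f\|_{q'}$ by the weighted norm $\|f\|_{L^{2,\theta}}$, where $\|f\|_{L^{2,s}}\df\|\langle X\rangle^sf\|_{L^2(dX)}$.

Bernicot and Germain \cite{BG1} asked what becomes of these estimates for the wave generated by the product of two free waves. They used the space-time resonance method of Germain, Masmoudi and Shatah \cite{GMS,G}, together with their bounds for bilinear multipliers of narrow support \cite{BG3}, and treated several model configurations. Dimensions two and three are the subject of \cite{BG2}. We know of no later improvement in dimension one. Our purpose is to treat all configurations, with matching lower bounds.

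\subsection{The set up}
Let $a,b,c$ be smooth real functions on $\R$, let $m\in C_c^\infty(\R^2)$, and let $T_m$ be the bilinear multiplier with symbol $m$. As in \cite{BG1}, we study the solution $u(t)=T_t(f,g)$ of
$$
i\partial_tu+a(D)u=T_m(v,w),\qquad u(0)=0,\qquad v=e^{itb(D)}f,\quad w=e^{itc(D)}g.
$$
Our only hypothesis is that the three waves disperse:
$$
(H)\qquad |a''|,\ |b''|,\ |c''|\gtrsim1 .
$$
The problem is to {\bf find, for $s\ge0$ and $2\le q\le\infty$, the size as $t\to\infty$ of}
$$
N(t)\df\|T_t\|_{L^{2,s}\times L^{2,s}\to L^q}.
$$

\subsection{Space-time resonances}
Denote by $\xi$, $\eta$ and $\zeta=\xi+\eta$ the frequencies of $v$, $w$ and $u$, and set
$$
\phi(\xi,\eta)\df-a(\xi+\eta)+b(\xi)+c(\eta),\qquad \Phi(\zeta,\eta)\df\phi(\zeta-\eta,\eta).
$$
Duhamel's formula reads
\begin{equation}\label{duh}
\widehat u(t,\zeta)=-e^{ita(\zeta)}\int\frac{e^{it\Phi}-1}{\Phi}\,m(\zeta-\eta,\eta)\widehat f(\zeta-\eta)\widehat g(\eta)\,d\eta .
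\end{equation}
The time resonant set is $\Gamma=\{\phi=0\}$. The space resonant set is $\Delta=\{\Phi_\eta=0\}=\{b'(\xi)=c'(\eta)\}$, a smooth curve by $(H)$. We classify the points $p\in\Gamma$ by comparing the group velocities $a'(\zeta)$, $b'(\xi)$, $c'(\eta)$ at $p$.
\begin{itemize}
\item \emph{Type $S_k$, $k\ge1$}: $a'\ne b'$ and $a'\ne c'$. Here $k$ is the order of vanishing at $p$ of $\phi$ along the line $\zeta=\text{const}$. The point is space-time resonant if and only if $k\ge2$.
\item \emph{Type $C_k$, $k\ge2$}: $a'=b'\ne c'$, and $k$ is the order of $\phi$ along the line $\eta=\text{const}$; or the same with $(b,\xi)$ and $(c,\eta)$ exchanged.
\item \emph{Type $D_k$, $k\ge2$}: $a'=b'=c'$, that is $\nabla\phi(p)=0$. Here $k$ is the order of $\phi$ along $\Delta$.
\end{itemize}
We call $k$ the order of $p$. Since $k=\infty$ is allowed, the list is exhaustive.

\subsection{Main result}
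Set $\sigma\df\min(s,\frac12)$. Let $\LL\df\log t$ if $s=\frac12$, and $\LL\df1$ otherwise. Let
$$
\kappa\df\frac1q-\frac{2\sigma}k,\qquad
\nu\df\frac12-\sigma-\frac{|\sigma-\theta|}k,\qquad
\lambda\df1-\frac1q-2\sigma .
$$
Define $\alpha_p(t)$ as the rate in the following table, multiplied by the extra factor when it applies.
\begin{center}
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{|l|c|l|}
\hline
 & rate & extra factor\\ \hline
$p\notin\Gamma$ & $t^{-\min(2s,\theta)}$ & \\ \hline
$S_k$ & $t^{-\theta}+t^{\max(\kappa,\kappa/2)}\LL$ & $(\log t)^{1/q}$ if $s\ge\frac12$, $q=k$\\ \hline
$C_k$ & $t^{\max(\nu,0)-\min(\sigma,\theta)}$ & $\log t$ if $s=\frac12$, $q=\infty$\\ \hline
$D_k$ & $t^{1/q+\max(\lambda/2,\lambda/k)}\LL$ & $\log t$ if $s\ge\frac12$, $q=\infty$, $b''+c''=0$ at $p$\\ \hline
\end{tabular}
\end{center}

\begin{thm}\label{main}
Assume $(H)$, and let $s\ge0$, $2\le q\le\infty$. Let $p$ lie outside $\Gamma$ or have finite order. Then, for $t$ large:
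\begin{itemize}
\item[(i)] $N(t)\lesssim\alpha_p(t)$ if $m$ is supported in a small enough neighborhood of $p$;
\item[(ii)] $N(t)\gtrsim\alpha_p(t)$ if $m(p)\neq0$, whatever the support of $m$.
\end{itemize}
If $p$ has infinite order, define $\alpha_p$ with $1/k=0$. Then (i) holds with $t^\delta\alpha_p(t)$ and (ii) with $t^{-\delta}\alpha_p(t)$, for every $\delta>0$.
\end{thm}

A partition of unity gives the result for general $m$. For instance, suppose that all points of $\Gamma\cap\Supp m$ have finite order. Then $N(t)$ is bounded by the largest of the rates $\alpha_p(t)$, $p\in\Supp m$. It is comparable to that rate if the latter occurs at a point where $m\ne0$. At points of infinite order, we determine the exponent only.

\subsection{The case of a transversal space-time resonance}
The central configuration of \cite{BG1}, where $\Gamma$ and $\Delta$ cross transversally and $\phi_\xi\ne0$, is type $S_2$. An example is $a(\zeta)=\zeta^2$, $b(\xi)=c(\xi)=\xi^2+1$, $p=(1,1)$.

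\begin{cor}\label{cor}
If $p$ has type $S_2$, $m(p)\neq0$, and $m$ is supported close to $p$, then
$$
N(t)\sim\begin{cases}
t^{\frac1q-s}&\text{if } s\le\frac1q,\ s<\frac12,\\
t^{\frac1{2q}-\frac s2}&\text{if } \frac1q\le s<\frac12,\\
t^{\frac1{2q}-\frac14}\,\LL&\text{if } s\ge\frac12,\ q>2,\\
\sqrt{\log t}\;\LL&\text{if } s\ge\frac12,\ q=2 .
\end{cases}
$$
\end{cor}

\begin{rem}
We compare with \cite{BG1}, whose statements and numbering we take from the arXiv version. Its Theorem 4.5 gives, up to a loss $t^\delta$, the exponent $\frac1q-s(\frac14+\frac7{2q})$ for $s\le\frac14$ and $-s(\frac14-\frac1{2q})$ for $\frac14<s\le1$, with $BMO$ in place of $L^\infty$.
\begin{enumerate}
\item The best possible decay $t^{\frac1{2q}-\frac14}$, identified in \cite{BG1}, is reached there for $s=1$ and with a loss. For $q>2$, it holds without loss exactly when $s>\frac12$. For $q=\infty$ and $s<\frac12$, the decay exponent is doubled, and the estimate holds in $L^\infty$.
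\item For small $q$ and $s$, that theorem needs a correction. For $q=2$ and $0<s<\frac12$, the true rate $t^{1/2-s}$ exceeds the one stated. The proof there uses a weighted estimate for non-characteristic curves, but $\Gamma$ is tangent at $p$ to the line $\zeta=\text{const}$. Also, the $L^2$ growth for Schwartz data is $\sqrt{\log t}$ rather than $\log t$.
\item For $s=0$, the rates at points $S_k$, $C_k$, $D_k$ are $t^{1/q}$, $t^{1/2-\theta/k}$, $t^{1/2+1/(2q)}$. Under $(H)$, this removes the logarithm from \cite[Theorem 3.1]{BG1} and improves its bound $t^{1/2}$ for curves of finite order when $q>2$. (That theorem does not require $(H)$.)
\end{enumerate}
\end{rem}

\subsection{Organization of the article}
We cut the frequency plane into anisotropic cells on which, after rescaling, $\Gamma$ is no longer tangent to any of the three characteristic directions. Two of these directions may then be almost parallel, and the main point is to obtain estimates which are uniform in their angle.
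\begin{itemize}
\item \textit{Section~\ref{cells}} proves these estimates on one cell.
\item \textit{Section~\ref{upper}} sums them and proves the upper bounds.
\item \textit{Section~\ref{lower}} proves the lower bounds.
\item \textit{Appendix~\ref{appA}} recalls an estimate of Phong and Stein, and \textit{Appendix~\ref{appB}} contains two lemmas on functions of one variable.
\end{itemize}

\subsection{Notations}
Powers of $2\pi$ are dropped, $X$ is the space variable, and $t$ is large. The function $\chi$ is smooth, with $\mathbf 1_{[-1,1]}\le\chi\le\mathbf 1_{[-2,2]}$. Translating the frequencies, we always take $p=0$. For type $C_k$, we assume by symmetry that $a'=b'$ at $p$.

As is customary in this subject (see for instance \cite{IP}), we decompose the data in space: $f^R\df f\mathbf 1_{R\le\langle X\rangle<2R}$ for dyadic $R\ge1$. Two summation rules will be used.
\begin{itemize}
\item[$(\Sigma_1)$] Suppose that a bilinear operator satisfies
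$$\|T(f^{R_1},g^{R_2})\|_q\le M(R_1R_2)^s\min(Q,Q^{-1})^\delta\|f^{R_1}\|_2\|g^{R_2}\|_2,$$
where $\delta>0$, and $Q=R_1/R_2$ or $Q=R_1R_2/Q_0$. By Schur's test, its norm on $L^{2,s}\times L^{2,s}$ is $O(M)$, uniformly in $Q_0$.
\item[$(\Sigma_2)$] If $s\ge\frac12$, then $\sum_{R\le t^4}R^{1/2}\|f^R\|_2\lesssim\LL^{1/2}\|f\|_{L^{2,s}}$. The pieces with $R>t^4$ contribute a negligible $O(t^{-1})$ to $N(t)$, by the trivial bound $\|T_t(f,g)\|_q\lesssim t\|f\|_2\|g\|_2$.
\end{itemize}
Finally, $\omega(r)\df r^{\sigma-1/2}$ if $s\ne\frac12$, and $\omega(r)\df\sqrt{\log(2/r)}$ if $s=\frac12$.

\section{Estimates on a cell}\label{cells}

\subsection{Preliminary discussion}
Given $0<r_2,r_3\le1$ and $\epsilon\gtrsim1/t$, set $r_1=\max(r_2,r_3)$ and
$$
\xi=r_1x,\quad\eta=r_2y,\quad\zeta=r_3z,\qquad
\varphi\df\phi/\epsilon,\qquad A\df t\epsilon,\qquad B\df\max(1,tr_3^2).
$$
We use $(z,y)$ as coordinates, so that $x=(r_3z-r_2y)/r_1$ is a linear form of norm $\sim1$. A \emph{cell} is a symbol $\mu(z,y)$ supported in a fixed ball, such that the derivatives of all orders of $\mu$ and $\varphi$ are $O(1)$ on a larger ball. The estimates below are uniform in $r_2,r_3,\epsilon,t$.

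Let $F(x)=\widehat f(r_1x)$ and $G(y)=\widehat g(r_2y)$. These functions may be multiplied by cutoffs equal to $1$ on $\Supp\mu$. With $K\df(e^{iA\varphi}-1)/\varphi$, define
$$
h(z)\df\int K\mu\,F(x)G(y)\,dy,\qquad U(X)\df\int e^{i(Xz+\psi_3(z))}h(z)\,dz,
$$
where $\psi_1(x)=tb(r_1x)$, $\psi_2(y)=tc(r_2y)$, $\psi_3(z)=ta(r_3z)$. By \eqref{duh}, the contribution $u_\mu$ of the cell to $u(t)$ satisfies
\begin{equation}\label{scale}
|u_\mu(X)|=\frac{r_2r_3}\epsilon|U(r_3X)|,\qquad\|u_\mu\|_q=\frac{r_2r_3^{1-1/q}}{\epsilon}\|U\|_q .
\end{equation}
Moreover, by $(H)$,
\begin{equation}\label{psi}
A\varphi=\psi_1(x)+\psi_2(y)-\psi_3(z),\qquad|\psi_j''|\sim tr_j^2,\qquad|\psi_j^{(n)}|\lesssim tr_j^2\quad(n\ge2).
\end{equation}

The cell is \emph{regular} if $A\sim1$ or if $|\varphi|\gtrsim1$ on $\Supp\mu$. It is \emph{$x$-transverse} if the derivative of $\varphi$ along the lines $x=\text{const}$, run at unit speed, has modulus $\gtrsim1$ on $\Supp\mu$; similarly for $y$ and $z$. It is \emph{transverse} if all three conditions hold.

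\subsection{The $L^2$ and $L^\infty$ estimates}

\begin{lem}\label{basic}
(i) On an $x$-transverse cell, $\|h\|_2\lesssim A^{1/2}\|F\|_2\|G\|_2$.

(ii) On an $x$- and $y$-transverse cell, $\|U\|_q\lesssim A^{1/q}\|F\|_2\|G\|_2$.

(iii) On an $x$- and $z$-transverse cell, $\|h\|_2\lesssim\|F\|_2\|\widehat G\|_1$. On a $y$- and $z$-transverse cell, $\|h\|_2\lesssim\|\widehat F\|_1\|G\|_2$.
\end{lem}

\begin{proof}
Since $|K|\lesssim\min(A,|\varphi|^{-1})$, the integral of $|K\mu|^2$ on each line $x=\text{const}$ is $O(A)$ in case (i). Pair $h$ with $Z\in L^2$, and apply the Cauchy-Schwarz inequality to $K\mu F(x)$ and $G(y)Z(z)$. This proves (i), and reduces (ii) to $q=\infty$.

By duality and Fourier inversion, the remaining claims have a common form. Two of the variables $x,y,z$, say $x'$ and $x''$, carry $L^2$ functions, and the cell is transverse for both. The third variable carries an exponential with linear phase, multiplied by $e^{i\psi_3}$ in case (ii). Split $K$ into two principal values. By \eqref{psi}, we have to bound on $L^2\times L^2$ forms with kernel $\mathrm{p.v.}\,e^{i\Psi}\mu/\varphi$, where $\Psi$ is the sum of a linear function and some of the $\pm\psi_j$.

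Let $d\le1$ be the modulus of the determinant of $(x',x'')$ with respect to $(z,y)$. If $d=1$, Lemma~\ref{PS} applies in the coordinates $(x',x'')$. Indeed, only the $\psi_j$ of the third variable can contribute to the mixed derivative of $\Psi$, and \eqref{psi} gives the required bounds.

If $d<1$, then either $\{x',x''\}=\{x,y\}$ and $x=dz-y$, or $\{x',x''\}=\{x,z\}$ and $x=z-dy$. Cut $\mu$ smoothly into strips on which $x'$ ranges over an interval of length $O(d)$. Then so does $x''$, and both families of intervals have bounded overlap. On each strip, use $x'/d$ and $x''/d$, recentered, as coordinates. The coordinate vector fields have length $\sim1$ in the $(z,y)$ plane, so Lemma~\ref{PS} applies again. The Jacobian $d$ cancels the two factors $d^{-1/2}$ coming from the $L^2$ norms. The Cauchy-Schwarz inequality sums the strips.
\end{proof}

For $R\ge1$, set $\|F\|_{(R)}\df\sum_{n\le2}R^{-n}\|F^{(n)}\|_2$.

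\begin{lem}\label{end}
Assume $\|F\|_{(R_1)},\|G\|_{(R_2)}\le1$. Let $R_-=\min(R_1,R_2,A)$ and $R_+=\max(R_1,R_2)$.

(i) On a regular cell, $\|U\|_q\lesssim\|F\|_2\|G\|_2$ and $\|U\|_\infty\lesssim(R_1/B)^{1/2}$.

(ii) On a transverse cell, $\|U\|_2\lesssim R_-^{1/2}$ and $\|U\|_\infty\lesssim\min(1,R_-R_+/B)^{1/2}$. If moreover $|X+\psi_3'|\gtrsim B$ on $\Supp\mu$, then $|U(X)|\lesssim\min(1,R_+/B)$.

(iii) On an $x$- and $z$-transverse cell, $\|U\|_\infty\lesssim(R_2R_+/B)^{1/2}$.
\end{lem}

\begin{proof}
Recall that $\|\widehat W\|_1\lesssim\|W\|_2^{1/2}\|W'\|_2^{1/2}$. If $W$ is supported in a fixed interval on which $|\psi''|\sim tr_3^2$, van der Corput's lemma therefore gives
\begin{equation}\label{vdc}
\Big|\int e^{i\psi}W\,dz\Big|\lesssim B^{-1/2}\|W\|_2^{1/2}\|W'\|_2^{1/2}.
\end{equation}

(i) Here $K\mu$ is bounded, so $\|h\|_2\lesssim\|F\|_2\|G\|_2$. The first claim follows since $h$ has bounded support. By \eqref{psi}, $U$ is a sum of at most two terms
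$$\int\widetilde G(y)\int e^{i\psi}\widetilde\mu F(x)\,dz\,dy,$$
where $|\widetilde G|=|G|$, $\widetilde\mu$ has bounded derivatives, and $\psi=Xz+\psi_3(z)$ or $\psi=Xz+\psi_1(x)$. In both cases $|\psi_{zz}|\sim tr_3^2$. Apply \eqref{vdc} in $z$, then H\"older's inequality in $y$.

(ii), (iii) The vector field $\partial_z-(\varphi_z/\varphi_y)\partial_y$ annihilates $K$. Hence
$$
h'(z)=\int K\Big[\partial_z(\mu FG)-\partial_y\Big(\frac{\varphi_z}{\varphi_y}\mu FG\Big)\Big]dy .
$$
This is a sum of expressions of the same kind as $h$, with data $(F,G)$, $(F',G)$ and $(F,G')$. In case (ii), Lemma~\ref{basic} gives $\|U\|_\infty\lesssim1$, $\|h\|_2\lesssim R_-^{1/2}$ and $\|h'\|_2\lesssim R_+R_-^{1/2}$. In case (iii), it gives the last two bounds with $R_2$ in place of $R_-$. We conclude by \eqref{vdc}.

If $|X+\psi_3'|\gtrsim B$, then $B/(X+\psi_3')$ has bounded derivatives on $\Supp\mu$. Integrate by parts once in $z$, insert the formula for $h'$, and apply Lemma~\ref{basic} (ii) with $q=\infty$. This gives $|U(X)|\lesssim R_+/B$.
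\end{proof}

\subsection{Data in Sobolev spaces}

\begin{prop}\label{cell}
Let $0\le\beta_1\le\frac1q$ and $0\le\beta_2\le\theta$, with $\beta_2<\frac12$. Set $\rho=\beta_2+\frac12(\frac1q-\beta_1)$. Then
$$
\|U\|_q\lesssim\begin{cases}
B^{-\beta_2}\|F\|_{H^{\beta_2}}\|G\|_2&\text{on a regular cell,}\\
A^{\beta_1}B^{-\beta_2}\|F\|_{H^\rho}\|G\|_{H^\rho}&\text{on a transverse cell.}
\end{cases}
$$
\end{prop}

\begin{proof}
Let $F_R,G_R$ be the Littlewood-Paley pieces of $F,G$. We use the real interpolation identities \cite{BL}
\begin{equation}\label{real}
(L^2,B^{1/2}_{2,1})_{2\theta,2}=H^\theta,\qquad(L^2,L^\infty)_{2\theta,2}\subset L^q\qquad(0<\theta<\tfrac12).
\end{equation}

Consider a regular cell. Lemma~\ref{end} (i) settles the case $\beta_2=0$. It also bounds the contribution of $F_R$ by $\min(1,R/B)^\theta\|F_R\|_2\|G\|_2$, which sums to the desired bound if $0<\beta_2<\theta$. If $\beta_2=\theta>0$, apply \eqref{real} to the map $F\mapsto U$.

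On a transverse cell, Lemma~\ref{end} (ii) bounds the contribution of $(F_{R_1},G_{R_2})$ by
$$
A^{\beta_1}\min(R_1,R_2)^{\frac1q-\beta_1}\min(1,R_1R_2/B)^\theta\|F_{R_1}\|_2\|G_{R_2}\|_2 .
$$
Rule $(\Sigma_1)$ applies with $Q=R_1/R_2$ if $\beta_1<\frac1q$, and with $Q=R_1R_2/B$ if $0<\beta_2<\theta$. The case $(\beta_1,\beta_2)=(\frac1q,0)$ is Lemma~\ref{basic} (ii).

There remains $(\beta_1,\beta_2)=(\frac1q,\theta)$ with $0<\theta<\frac12$. Fix $R$, and consider the linear map sending $F$ to the contribution of $(\sum_{R_1\ge R}F_{R_1},G_R)$. Let $M_R=\min(R,A)^{1/2}\|G_R\|_2$. The map has norm $O(M_R)$ on $L^2$ by Lemma~\ref{basic}, and $O(B^{-1/2}M_R)$ from $B^{1/2}_{2,1}$ to $L^\infty$ by Lemma~\ref{end}. By \eqref{real}, it has norm $O(B^{-\theta}M_R)$ from $H^\theta$ to $L^q$. Finally, $\sum_RM_R\lesssim A^{1/q}\|G\|_{H^\theta}$. The terms with $R_1<R_2$ are symmetric.
\end{proof}

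\section{Upper bounds}\label{upper}

We prove Theorem~\ref{main} (i). Unless stated otherwise, $\|f\|_{L^{2,s}}=\|g\|_{L^{2,s}}=1$. By Lemma~\ref{loc}, the data of a cell, once cut off, satisfy $\|F\|_{H^\sigma}\lesssim\omega(r_1)$ and $\|G\|_{H^\sigma}\lesssim\omega(r_2)$.

\subsection{In the absence of time resonances}
If $\phi\ne0$ on $\Supp m$, then, as in \cite{BG1},
\begin{equation}\label{nf}
u(t)=e^{ita(D)}T_{m/\phi}(f,g)-T_{m/\phi}(v(t),w(t)).
\end{equation}
The function $T_{m/\phi}(f,g)$ is bounded in $L^1$ and has compact spectrum, so the first term is $O(t^{-\theta})$ in $L^q$. Let $s'=\min(s,\frac14)$ and $\frac1P=\frac12-s'$. We may assume that $v,w$ have bounded spectrum. Since $P/2\le q$, the second term is $O(\|v\|_P\|w\|_P)=O(t^{-2s'})$, by the weighted form of \eqref{disp}. Thus $N(t)\lesssim t^{-\min(2s,\theta)}$.

\subsection{In the absence of space resonances}

\begin{prop}\label{nospace}
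If $\Phi_\eta\ne0$ on $\Supp m$, then $N(t)\lesssim t^{\frac12-\sigma-\min(\sigma,\theta)+\delta}$ for all $\delta>0$. One can take $\delta=0$ if $s>\frac12$. The constants are uniform if $a,b,c,m$ stay bounded in $C^\infty$, $\Supp m$ stays bounded, and $|\Phi_\eta|$, $|a''|$ stay bounded below.
\end{prop}

\begin{proof}
The Cauchy-Schwarz inequality in \eqref{duh} and Bernstein's inequality give $N(t)\lesssim t^{1/2}$ for $s=0$ and all $q$.

Next, let $f,g$ be normalized in $L^2$ and supported in $|X|\lesssim R_1$ and $|X|\lesssim R_2$. Put $R=R_1R_2$. After a partition of unity, we may use $\ell=\Phi$ and $\zeta$ as coordinates. Then
$$
e^{-ita(\zeta)}\widehat u(t,\zeta)=\int\frac{e^{it\ell}-1}\ell W(\ell,\zeta)\,d\ell,\qquad
W=\widetilde m(\ell,\zeta)\,\widehat f(\xi(\ell,\zeta))\,\widehat g(\eta(\ell,\zeta)),
$$
with $\widetilde m\in C_c^\infty$. By Lemma~\ref{comp}, the norms of $W(\ell,\cdot)$ and $R^{-1}\partial_\ell W(\ell,\cdot)$ in the algebra $\mathcal FL^1$ are $O(R^{1/2+\delta})$. On $|\ell|\le1/R$, subtract $W(0,\cdot)$, and note that $(e^{it\ell}-1)/\ell$ has bounded integrals over symmetric intervals. This gives
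$$\|e^{-ita(D)}u(t)\|_1\lesssim R^{1/2+\delta}\log(2R).$$
By \eqref{disp}, $N(t)\lesssim t^{-\theta}$ if $s>\frac12$. By $(\Sigma_2)$, $N(t)\lesssim t^{-\theta+\delta}$ for all $\delta>0$ if $s=\frac12$.

For $0<s<\frac12$, interpolate between the weights $0$ and $\frac12$. The respective values $\theta_0,\theta_1\in[0,\frac12]$ of $\theta$ are chosen so that $2s\theta_1=\min(s,\theta)$ and $(1-2s)\theta_0+2s\theta_1=\theta$.
\end{proof}

This settles type $C_\infty$.

\subsection{Decomposition near a tangency}\label{dec}
Let $p$ have type $S_k$ or $C_k$, with $2\le k<\infty$. For dyadic $r$, choose the following parameters. By Taylor's formula, $\varphi$ converges in $C^\infty_{loc}$ as $r\to0$, and the constants $e_1,e_2$ below are not zero:
\begin{align*}
S_k:&\qquad(r_2,r_3,\epsilon)=(r,r^k,r^k),&&\varphi\to e_1z+e_2y^k,&&x\to-y;\\
C_k:&\qquad(r_2,r_3,\epsilon)=(r^k,r,r^k),&&\varphi\to e_1y+e_2z^k,&&x\to z.
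\end{align*}
Fix $\Xi\in C_c^\infty(\R^2)$ equal to $1$ near $0$, and let $\Xi_r$ be the function $\Xi(z,y)$ in the coordinates of scale $r$. Fix a small dyadic $\bar r$, and assume that $\Xi_{\bar r}=1$ on $\Supp m$. Then
\begin{equation}\label{sum}
m=m\,\Xi_{r_0}+\sum_{r_0<r\le\bar r}m\,(\Xi_r-\Xi_{r/2}).
\end{equation}
Unless stated otherwise we take $r_0\sim t^{-1/k}$, so that the first term, the \emph{core}, is a regular cell.

Each other term is supported, in its own coordinates, in a fixed compact set avoiding the origin. We split it into two cells. One is supported near the zero set of the limit of $\varphi$. It is transverse, and $|x|\sim|y|\sim|z|\sim1$ on its support. The other is regular. We write $u_r$ for the contribution of any cell of scale $r$.

\subsection{The case of a point of type $S_k$}
With $r_j=\epsilon=1$, the symbol $m$ is itself an $x$- and $y$-transverse cell. Lemma~\ref{basic} (ii) gives $N(t)\lesssim t^{1/q}$, which settles $s=0$ and $k=\infty$.

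If $k=1$, this cell is transverse and $A=B=t$. Apply Proposition~\ref{cell} with $(\beta_1,\beta_2)=(\kappa,0)$ if $\kappa\ge0$, and with $(0,\min(-\frac\kappa2,\theta))$ if $\kappa<0$. In both cases $\rho\le\sigma$. The only excluded case is $q=\infty$, $s\ge\frac12$, where Lemma~\ref{end} (ii) and $(\Sigma_2)$ give $t^{-1/2}\LL$.

Now let $s>0$ and $2\le k<\infty$. In \eqref{sum}, $A=tr^k$ and $B=\max(1,tr^{2k})$. Whenever $\rho\le\sigma$, \eqref{scale} and Proposition~\ref{cell} give
\begin{equation}\label{Sk}
\|u_r\|_q\lesssim r^{1-\frac kq}A^{\beta_1}B^{-\beta_2}\|F\|_{H^\rho}\|G\|_{H^\rho}\lesssim\LL\,r^{-k\kappa}A^{\beta_1}B^{-\beta_2}.
\end{equation}

\step{The case $\kappa>0$.} Take $\beta_2=0$ and $\beta_1=\max(\frac1q-2\sigma,0)<\kappa$. The right-hand side is $\LL t^\kappa A^{\beta_1-\kappa}$, which sums to $O(\LL t^\kappa)$.

\step{The case $\kappa<0$.} Since $0<-\frac\kappa2=\frac\sigma k-\frac1{2q}\le\frac\theta2$, we can take $\beta_1=0$ and $-\frac\kappa2<\beta_2<\min(\theta,\sigma-\frac1{2q})$. The right-hand side is $\LL t^{\kappa/2}(tr^{2k})^{-\kappa/2}B^{-\beta_2}$, which sums to $O(\LL t^{\kappa/2})$.

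\step{The case $\kappa=0$, $s<\frac12$.} Take $\beta_1=\beta_2=0$. Then $\rho=s/k<s$ and $r^{1-k/q}=\omega(r)^{-2}$. The middle term of \eqref{Sk} has a bounded sum, by Lemma~\ref{loc} (ii) and the Cauchy-Schwarz inequality.

\step{The case $\kappa=0$, $s\ge\frac12$.} Here $q=k$. By \eqref{Sk} with $\beta_1=\beta_2=0$, we have $\|u_r\|_P\lesssim\LL r^{1-k/P}$ for all $P\ge2$.

If $k>2$, expand $\int(\sum|u_r|)^k$. In each product, apply H\"older's inequality with $\frac1P=\frac1k+\delta$ for the largest scale, $\frac1k-\delta$ for the smallest, and $\frac1k$ for the others. The product contributes $O(\LL^k(r_{\min}/r_{\max})^{k\delta})$, so the sum is $O(\LL^k\log t)$.

If $k=2$, the transverse cells have output frequencies $|\zeta|\sim r^2$. By orthogonality, they contribute $O(\LL\sqrt{\log t})$. For the regular cells, $|\widehat{u_r}|\lesssim r^{-1}\|F\|_2\|G\|_2\lesssim\LL/r$, and $|\zeta|\lesssim r^2$ on the support. Their sum is thus $O(\LL(|\zeta|+1/t)^{-1/2})$, whose $L^2$ norm on a bounded set is again $O(\LL\sqrt{\log t})$.

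\subsection{The case of a point of type $C_k$}
Let $k<\infty$. In \eqref{sum}, $A=tr^k$ and $B\sim tr^2$.

\step{Step 1: $s<\frac12$.} Take $\beta_2=\min(s,\theta)$ and $\beta_1=\max(\frac12-s-|s-\theta|,0)$. Then $\rho\le s$, with strict inequality if $\frac12-s-|s-\theta|<0$. We obtain
\begin{equation}\label{Ck}
\|u_r\|_q\lesssim t^{-\beta_2}r^{-k\nu}A^{\beta_1}\,\frac{\|F\|_{H^\rho}}{\omega(r)}\,\frac{\|G\|_{H^\rho}}{\omega(r^k)},
\end{equation}
and $A^{\beta_1}$ can be omitted for regular cells. Note that $r^{-k\nu}=t^\nu A^{-\nu}$.

Assume first that $s\ne\theta$. If $\nu>0$, then $\beta_1<\nu$ and the sum is $O(t^{\nu-\beta_2})$. If $\nu\le0$, then $\beta_1=0$ and $\rho<s$, and the sum is $O(t^{-\beta_2})$ by Lemma~\ref{loc} (ii).

If $s=\theta$, then $\beta_1=\nu>0$. The regular cells give a geometric series. For the transverse cells, the cutoffs in $F$ and $G$ can be taken to vanish near $0$, so Lemma~\ref{loc} (ii) applies. The sum is again $O(t^{\nu-\beta_2})$.

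\step{Step 2: $s\ge\frac12$ and $(s,q)\neq(\frac12,\infty)$.} The claim is $N(t)\lesssim t^{-\theta}$. For $q<\infty$, it follows from Step 1 with a weight slightly below $\frac12$. For $s>\frac12$, it is in Proposition~\ref{nospace}.

\step{Step 3: $s=\frac12$ and $q=\infty$.} Let $f,g$ be normalized in $L^2$ and supported in $|X|\lesssim R_1$ and $|X|\lesssim R_2$. By $(\Sigma_2)$, it suffices to prove
\begin{equation}\label{corner}
\|u(t)\|_\infty\lesssim\Big(\frac{R_1R_2}t\Big)^{1/2}\Big[1+\sqrt{\log t}\,\min\Big(\frac{R_2}t,\frac t{R_2}\Big)^{1/2}\Big].
\end{equation}
This time we take $r_0\sim\min(t,R_2)^{-1/k}$ in \eqref{sum}, with $r_0\le\bar r$. Set $R_1'=\max(1,R_1r)$ and $R_2'=\max(1,R_2r^k)\sim R_2r^k$. Bernstein's inequalities give
$$
\|F\|_{(R_1')}\lesssim(R_1/R_1')^{1/2},\qquad\|G\|_{(R_2')}\le r^{-k/2}g_r,\qquad g_r\lesssim1 .
$$
Moreover $\sum g_r^2\lesssim1$ over the transverse cells, since $|\eta|\sim r^k$ there. By \eqref{scale}, a bound $M$ in Lemma~\ref{end} yields
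$$|u_r(X)|\lesssim r^{1-k/2}(R_1/R_1')^{1/2}g_rM.$$

For the regular cells, $M=(R_1'/B)^{1/2}$. The same holds for the core: either it is regular, or $R_2'\sim1$ and Lemma~\ref{end} (iii) applies. These terms add up to at most a constant times
\begin{equation}\label{geo}
\sum_{r\ge r_0}(R_1/t)^{1/2}r^{-k/2}\lesssim(R_1R_2/t)^{1/2}.
\end{equation}

For a transverse cell, $M=(R_1'R_2'/B)^{1/2}$ gives $|u_r(X)|\lesssim(R_1R_2/t)^{1/2}$. We use this for the $O(1)$ scales such that $|X+ta'(0)|\sim tr$. At the other scales, $|X+ta'(\zeta)|\gtrsim tr$ on the cell. The last claim of Lemma~\ref{end} (ii) then allows
$$M=(R_1'/B)^{1/2}+\min(1,Y_r),\qquad Y_r\df R_2r^{k-2}/t .$$
The first term leads to \eqref{geo} again. The second contributes
$$(R_1R_2/t)^{1/2}\sum_r\min(Y_r,Y_r^{-1})^{1/2}g_r .$$
The sum is bounded if $k>2$. If $k=2$, then $Y_r=R_2/t$ and $\sum g_r\lesssim\sqrt{\log t}$. This proves \eqref{corner}.

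\subsection{The case of a point of type $D_k$}\label{Dk}
Subtracting affine functions from $a,b,c$, we may assume that they vanish to second order at $0$. This changes neither $\phi$ nor $N(t)$. The case $s=0$ is \cite[Theorem 3.2]{BG1}: under $(H)$,
\begin{equation}\label{univ}
\|T_t\|_{L^2\times L^2\to L^q}\lesssim t^{\frac12+\frac1{2q}}.
\end{equation}
(It follows from \eqref{disp} for $q=\infty$, and from the $L^4_tL^\infty_X$ Strichartz estimate for $q=2$.) We assume from now on that $s>0$.

\step{Step 1: geometry.} We have $\Phi_{\zeta\eta}=-b''\neq0$ and $\Phi_{\eta\eta}=b''+c''$.

If $\Phi_{\eta\eta}(0)\ne0$, then $\Delta$ is a graph $\eta=\eta_*(\zeta)$, and
\begin{equation}\label{form1}
\Phi=\Phi_*(\zeta)+(\eta-\eta_*(\zeta))^2e(\zeta,\eta),\qquad e(0)\ne0,
\end{equation}
where $\Phi_*$ vanishes to order $k$.

If $\Phi_{\eta\eta}(0)=0$, the Hessian of $\Phi$ at $0$ is nondegenerate, and
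\begin{equation}\label{form2}
\Phi=\Phi(0,\eta)+\zeta\eta\,e(\zeta,\eta)+\zeta^2\widetilde e(\zeta,\eta),\qquad e(0)\neq0 .
\end{equation}
Suppose that $\Phi(0,\eta)$ has leading term $e_0\eta^n$, $n\ge3$. On $\Delta$, $\zeta$ has leading term $-ne_0\eta^{n-1}/e(0)$, so $\Phi$ has leading term $(1-n)e_0\eta^n$. Thus $n=k$; likewise, $k=\infty$ if $\Phi(0,\cdot)$ is flat. In the region $|\zeta|\ll|\eta|$ we have $|\Phi_\zeta|\sim|\eta|$, and $\Gamma$ is a graph $\zeta=\gamma(\eta)=O(\eta^2)$. If $k<\infty$, then $|\gamma'|\sim|\eta|^{k-2}$.

\step{Step 2: nondegenerate Hessian.} Use \eqref{sum} with $(r_2,r_3,\epsilon)=(r,r,r^2)$ and $r_0\sim t^{-1/2}$. Then $A\sim B\sim tr^2$, and $\varphi$ converges to a nondegenerate quadratic form $\varphi_0$. By Euler's identity, $\varphi_0$ and $\partial_y\varphi_0$ can have a common zero other than the origin only on the line $z=0$, and only if $\Phi_{\eta\eta}(0)=0$. Each term of \eqref{sum} therefore splits into a regular cell, a $z$-transverse cell and, if $\Phi_{\eta\eta}(0)=0$, an exceptional cell supported in $|z|\ll|y|\sim1$.

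To the first we apply Proposition~\ref{cell}. To the second we apply Proposition~\ref{nospace} at time $A$, with the dispersion relations $r^{-2}a(r\cdot)$, $r^{-2}b(r\cdot)$, $r^{-2}c(r\cdot)$. In both cases,
$$
\|u_r\|_q\lesssim r^{-\frac1q}\omega(r)^2A^{\frac12-\sigma-\min(\sigma,\theta)+\delta}
\lesssim\LL\,t^{\frac1q+\frac\lambda2}A^{-\frac1{2q}-\min(\sigma,\theta)+\delta}.
$$
Since $s>0$, this sums to $O(\LL t^{1/q+\lambda/2})$ for small $\delta$.

The exceptional cell is $x$- and $y$-transverse. By Lemma~\ref{basic} (ii),
\begin{equation}\label{exc}
\|u_r\|_q\lesssim(tr)^{1/q}\|F\|_2\|G\|_2\lesssim\LL\,t^{1/q}r^{-\lambda}.
\end{equation}
This sums to the desired bound if $\lambda>0$. If $\lambda=0$ and $s<\frac12$, we sum by Lemma~\ref{loc} (ii). If $\lambda=0$ and $s\ge\frac12$, then $q=\infty$, and the sum produces the extra factor $\log t$. If $\lambda<0$, then \eqref{exc} suffices when $k=\infty$, and it handles the scales $r\le t^{-1/k}$ when $k<\infty$.

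There remain the scales $r>t^{-1/k}$ when $\lambda<0$. In that case $\sigma>\frac14$ and $q<\infty$, so $\|F\|_4,\|G\|_4\lesssim\omega(r)$. Let $d=r^{k-2}$. By Step 1, the set $\{|\varphi|\le\ell\}\cap\Supp\mu$ has sections of length $O(\ell)$ at fixed $x$ or $y$, and $O(\min(1,\ell/d))$ at fixed $z$. H\"older's inequality gives
$$
\iint_{|\varphi|\le\ell}|\mu F(x)G(y)Z(z)|\,dz\,dy\lesssim\ell\max(\ell,d)^{-1/q}\|F\|_4\|G\|_4\|Z\|_q .
$$
Divide by $\ell$ and sum over dyadic $\ell\gtrsim1/A$. By duality and the Hausdorff-Young inequality,
$$\|U\|_q\lesssim\|h\|_{q'}\lesssim d^{-1/q}\log(2Ad)\,\omega(r)^2.$$
The right-hand side of \eqref{exc} thus gains a factor $(tr^k)^{-1/q}\log(2tr^k)$. Since $-\lambda\le\frac1q<\frac kq$, the sum over $r>t^{-1/k}$ is $O(\LL t^{1/q+\lambda/k})$.

\step{Step 3: degenerate Hessian.} Now \eqref{form1} holds. We claim that
\begin{equation}\label{vert}
\begin{gathered}
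\|T_t\|_{L^1\times L^2\to L^2}+\|T_t\|_{L^2\times L^1\to L^2}\lesssim t^{\frac12},\\
\|T_t\|_{L^1\times L^1\to L^2}\lesssim t^{\frac12-\frac1{2k}},\qquad\|T_t\|_{L^1\times L^1\to L^\infty}\lesssim1 .
\end{gathered}
\end{equation}
The first line follows by integrating \eqref{disp} in time.

Next, \eqref{form1} shows that on $\Supp m$ the set $\{\eta:|\Phi|\le\ell\}$ has measure $O(\ell(\ell+|\Phi_*(\zeta)|)^{-1/2})$. The $L^2$ norm of this function of $\zeta$ is $O(\ell^{\frac12+\frac1{2k}})$. Dividing by $\ell$ and summing over dyadic $\ell\gtrsim1/t$ gives the $L^1\times L^1\to L^2$ bound.

For the last bound, it suffices to show that, uniformly in $X,Y\in\R$ and $0<\tau<t$,
$$
\Big|\iint e^{i(ta(\zeta)+X\zeta+\tau\Phi+Y\eta)}m\,d\eta\,d\zeta\Big|\lesssim(t\tau)^{-1/2}.
$$
Fix a small $\delta$, and shrink $\Supp m$ so that $|\Phi_\eta|\le\delta/2$ on it. The $\eta$ integral equals $\tau^{-1/2}e^{i\tau\Psi(\zeta)}W(\zeta)$, with $W$ compactly supported and bounded in $C^1$. If $|Y|\ge\delta\tau$, this holds with $\Psi=0$, by integration by parts. Otherwise it holds by stationary phase, $\Psi$ being the critical value of $\eta\mapsto\Phi+Y\eta/\tau$. In that case $\Psi''=\det\operatorname{Hess}\Phi/\Phi_{\eta\eta}$ at the critical point, which is small. Hence $|ta''+\tau\Psi''|\gtrsim t$, and van der Corput's lemma in $\zeta$ completes the proof of \eqref{vert}.

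Let $\frac1{P_j}=\frac12+s_j$ with $0\le s_j\le\frac12$, and let $\lambda'=1-\frac1q-s_1-s_2$. Interpolating \eqref{univ} and \eqref{vert} gives
$$
\|T_t\|_{L^{P_1}\times L^{P_2}\to L^q}\lesssim t^{\frac1q+\max(\lambda'/2,\lambda'/k)}\qquad\text{if }s_1=s_2\text{ or }\lambda'=0 .
$$
Moreover $\|f^R\|_{P_j}\lesssim R^{s_j}\|f^R\|_2$. For $s\ge\frac12$, we conclude by $(\Sigma_2)$. For $0<s<\frac12$, we conclude by $(\Sigma_1)$, using $(s_1,s_2)=(s\pm\delta,s\pm\delta)$ if $\lambda\ne0$, and $(s\pm\delta,s\mp\delta)$ if $\lambda=0$. This completes the proof of the upper bounds.

\section{Lower bounds}\label{lower}

\subsection{Preliminary discussion}
Multiplying $m$ by a function in $C_c^\infty$ amounts to averaging $T_t$ over translates of $f$ and $g$ against a Schwartz function. This increases $N(t)$ by at most a constant factor. If $m(p)\ne0$, we may thus assume that $m=1$ near $p=0$. All our data will have their spectrum close to $0$.

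For a test function $Z$, set
$$
\Lambda\df\iint\frac{e^{it\Phi}-1}{\Phi}\widehat f(\zeta-\eta)\widehat g(\eta)Z(\zeta)\,d\eta\,d\zeta,
\qquad\text{so that}\qquad|\Lambda|\lesssim\|u(t)\|_q\|\mathcal F(e^{-ita}Z)\|_{q'} .
$$
If $Z$ is a fixed bump function dilated to scale $d\le1$, interpolation between $L^1$ and $L^2$ gives
\begin{equation}\label{test}
|\Lambda|\lesssim d^{1/q}(1+td^2)^\theta\|u(t)\|_q .
\end{equation}
When $\widehat f,\widehat g,Z$ are real, the kernel of $\operatorname{Im}\Lambda$ is $\sin(t\Phi)/\Phi$. By Fourier inversion, if $W$ is a bump function of height $1$ adapted to any interval of length $d\gtrsim1/t$, then
\begin{equation}\label{dir}
\int\frac{\sin t\ell}{\ell}W(\ell)\,d\ell=\pi W(0)+O((td)^{-n})\qquad\text{for every }n.
\end{equation}
We shall also use the functions $E_r$ of Lemma~\ref{loc} (iii).

\subsection{Non-resonant points}
Let $p\notin\Gamma$. Fix Schwartz data with $T_{m/\phi}(f,g)\ne0$. In \eqref{nf}, the first term has $L^q$ norm $\sim t^{-\theta}$ by stationary phase, and the second is $O(t^{-\theta-1/2})$. Hence
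\begin{equation}\label{lin}
N(t)\gtrsim t^{-\theta}.
\end{equation}
Since $\phi_{\xi\eta}\neq0$, the set $\Gamma$ has empty interior. Therefore \eqref{lin} holds for every $m\not\equiv0$.

If $2s<\theta$, use instead the data $e^{-itb(D)}f$ and $e^{-itc(D)}g$, whose norms are $O(t^s)$. The second term of \eqref{nf} is then a fixed nonzero function, and the first tends to $0$. Hence $N(t)\gtrsim t^{-2s}$.

\subsection{Coherent interaction at points of type $S_k$ and $D_k$}

\step{First example.} Take $\widehat f=\widehat g=\chi(\cdot/r)$ and $Z=\chi(\cdot/d)$, with $d\le r$ and $td^2\le1$. If $|t\Phi|\le1$ on the support of the integrand, then $\operatorname{Im}\Lambda\gtrsim trd$. Since $\|f\|_{L^{2,s}}\lesssim r^{1/2-s}$, we get
\begin{equation}\label{box}
N(t)\gtrsim t\,r^{2s}d^{1-1/q}.
\end{equation}
Let $\delta$ be small. For $S_1$, the choice $r=d=\delta/t$ gives $t^\kappa$ when $\kappa>0$. For $D_k$, the choice $r=d=\delta t^{-1/2}$ gives $t^{1/q+\lambda/2}$ when $\lambda>0$. (In both cases $s=\sigma$.)

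\step{Second example.} Let $2\le k<\infty$, and choose $j$, $d$, $\eta_*$ as follows:
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|}
\hline
 & $j$ & $d$ & $\eta_*(\zeta)$\\ \hline
$S_k$ & $k$ & $\delta t^{-1}$ & $0$\\ \hline
$D_k$, $\Phi_{\eta\eta}(0)=0$ & $k$ & $\delta t^{-1+1/k}$ & $0$\\ \hline
$D_k$, $\Phi_{\eta\eta}(0)\ne0$ & $2$ & $\delta t^{-1/k}$ & as in \eqref{form1}\\ \hline
\end{tabular}
\end{center}
Take $Z=\chi(\cdot/d)$ and $\widehat f=\widehat g=E_r$, where $r=M^2t^{-1/k}$ and $M$ is large. Write $\eta=\eta_*(\zeta)+t^{-1/j}y$. By Taylor's formula, \eqref{form2} and \eqref{form1} respectively, for $|\zeta|\le2d$ we have
$$t\Phi=e\,y^j+O(\delta(1+|y|)).$$
Here $|e|\sim1$, and $e$ tends to a constant $e_0$ as $t\to\infty$, uniformly for bounded $y$. The product $\widehat f\,\widehat g$ equals $1$ for $|y|\le M$, and $|t\Phi|\gtrsim|y|^j$ for $|y|\ge M$. Choose $M$ large, then $\delta$ small, then $t$ large. This makes
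$$t^{\frac1j-1}\int\frac{\sin t\Phi}\Phi\,\widehat f\,\widehat g\,d\eta\quad\text{as close as we wish to}\quad\int\frac{\sin(e_0y^j)}{e_0y^j}\,dy.$$
The last integral is a positive multiple of $\int_0^\infty\ell^{1/j-2}\sin\ell\,d\ell>0$. Hence $|\Lambda|\gtrsim t^{1-1/j}d$. Since $\omega(r)^2\sim\LL t^{(1-2\sigma)/k}$, \eqref{test} gives
$$
N(t)\gtrsim\LL\,t^\kappa\quad\text{for }S_k,\qquad N(t)\gtrsim\LL\,t^{\frac1q+\frac\lambda k}\quad\text{for }D_k .
$$

\step{Infinite order.} Let $k$ be an arbitrarily large integer. In the third line of the table, the argument is unchanged. In the first two lines, use \eqref{box} with the same $d$ and $r=\delta t^{-1/k}$. In all cases $N(t)\gtrsim t^{1/q-O(1/k)}$. With the first example, this settles $S_\infty$ and $D_\infty$.

\subsection{Slow decay and logarithmic growth at points of type $S_k$}
Let $1\le k<\infty$. Then $\Gamma$ is a graph $\zeta=\gamma(\eta)$, with leading term $\gamma_0\eta^k$. Take $\widehat f=\widehat g=E_{r_*}$, where $r_*=Mt^{-1/(2k)}$ and $M$ is large. Let $Z_0\ge0$ be a bump function equal to $1$ near $\gamma_0$ and vanishing near $0$. For $t^{-3/4}\le r^k\le t^{-1/2}$, take $Z=Z_0(\cdot/r^k)$.

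For fixed $\eta$, use $\ell=\Phi$ as a variable and apply \eqref{dir}. This gives
$$
\operatorname{Im}\Lambda=\pi\int\frac{\widehat f(\gamma(\eta)-\eta)\,\widehat g(\eta)\,Z(\gamma(\eta))}{|\Phi_\zeta(\gamma(\eta),\eta)|}\,d\eta+O(t^{-10})\gtrsim r .
$$
Let $\Pi_r$ be a smooth Fourier cutoff to $|\zeta|\sim r^k$, equal to $1$ on $\Supp Z$. Since \eqref{test} also holds with $\Pi_ru$ in place of $u$, we get $\|\Pi_ru(t)\|_q\gtrsim r^{1-k/q}$. For $r^k=t^{-1/2}$, this yields
$$N(t)\gtrsim\omega(r_*)^2r^{1-k/q}\sim\LL\,t^{\kappa/2}.$$

Now let $q=k$ and $s\ge\frac12$. The inequality $\sum_{r\text{ dyadic}}\|\Pi_ru\|_q^q\lesssim\|u\|_q^q$ holds by interpolation between $L^2$ and $L^\infty$. There are $\sim\log t$ admissible scales, so $N(t)\gtrsim\LL(\log t)^{1/q}$. With \eqref{lin}, this completes type $S_k$.

\subsection{The extra logarithm at points of type $D_k$}
Assume $\Phi_{\eta\eta}(0)=0$, $s\ge\frac12$ and $q=\infty$. Take $d=t^{-1/2}$, $Z=\chi(\cdot/d)$, and $\widehat f=\widehat g=E_r$ with $r=t^{-1/4}$. Let $M$ be large. The region $|\eta|\le Md$ contributes $O(td^2)=O(1)$ to $\Lambda$.

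Fix $|\eta|\ge Md$. Then $|\Phi_\zeta|\sim|\eta|$ on $\Supp Z$. In the variable $\ell=\Phi$, the amplitude is a bump function of height $O(1/|\eta|)$ at scale $d|\eta|$. The error in \eqref{dir} is $O(d/\eta^2)$, and its integral over $|\eta|\ge Md$ is bounded. The main term is nonnegative. It is $\sim1/|\eta|$ for $Md\le|\eta|\le r/M$, because $\gamma(\eta)=O(\eta^2)$. Hence $\operatorname{Im}\Lambda\gtrsim\log t$ and $N(t)\gtrsim\LL\log t$. This completes type $D_k$.

\subsection{Points of type $C_k$}
Let $s<\frac12$, $k<\infty$ and $r=\delta t^{-1/k}$. Take $\widehat f=Z=\chi(\cdot/r)$ and $\widehat g=\chi(t\,\cdot/\delta)$. Since $\Phi=O(|\eta|+|\zeta|^k)$, the phase $t\Phi$ is small on the support, and $|\Lambda|\gtrsim r$. By \eqref{test},
$$N(t)\gtrsim t^{\frac12-s}r^{s+\theta}(tr^2)^{-\theta}.$$

Next, we make the output focus at time $t$. Let $\widetilde a(\zeta)=a(\zeta)-a(0)-a'(0)\zeta$. Multiply $\widehat f$ by $e^{-it\widetilde a}$ and $Z$ by $e^{it\widetilde a}$. The integrand acquires the phase $t(\widetilde a(\zeta)-\widetilde a(\zeta-\eta))=O(r)$, so we still have $|\Lambda|\gtrsim r$. Now $\|\mathcal F(e^{-ita}Z)\|_{q'}\sim r^{1/q}$ and $\|f\|_{L^{2,s}}\lesssim r^{1/2-s}(tr^2)^s$. Therefore
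$$N(t)\gtrsim t^{\frac12-s}r^{s+\theta}(tr^2)^{-s}.$$

Together, the two bounds give $N(t)\gtrsim t^{\nu-\min(s,\theta)}$. At a point of type $C_\infty$, they hold for every finite $k$, which suffices. If $\nu\le0$ or $s\ge\frac12$, the rate in the table is $t^{-\theta}$, and \eqref{lin} applies.

Finally, if $k<\infty$, the other points of $\Gamma$ near $p$ have type $S_1$. They give $N(t)\gtrsim t^{-1/2}\log t$ for $(s,q)=(\frac12,\infty)$. Theorem~\ref{main} is proved.

\appendix

\section{Oscillatory singular integrals}\label{appA}

The following estimate goes back to Phong and Stein \cite{PS}. We recall the argument, since uniformity matters here.

\begin{lem}\label{PS}
Let $\mu(x_1,x_2)$ be supported in a fixed ball. Assume that $\mu$ and the real function $\varphi$ have bounded derivatives on a larger ball, and that $|\partial_1\varphi|,|\partial_2\varphi|\gtrsim1$ on $\Supp\mu$. Let $\Psi$ be real, with $|\partial_1\partial_2\Psi|\sim L$ and all derivatives of $\partial_1\partial_2\Psi$ of size $O(L)$ on the larger ball. Then the operator with kernel $\mathrm{p.v.}\,e^{i\Psi}\mu/\varphi$ is bounded on $L^2(\R)$, uniformly in $L\ge0$.
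\end{lem}

\begin{proof}
Where $|\varphi|\gtrsim1$, the kernel is bounded. Elsewhere, a partition of unity and a change of the variable $x_2$ reduce matters to $\varphi=x_1-x_2$. Let $d_0=(1+L)^{-1/2}$. Split the kernel smoothly into the part $|x_1-x_2|\lesssim d_0$ and the parts $|x_1-x_2|\sim d$, for dyadic $d>d_0$. By almost orthogonality, each part may be restricted to a square of side $\sim d_0$, respectively $\sim d$. On this square, subtract functions of one variable from $\Psi$ so that it vanishes on two adjacent sides. Then rescale to unit size.

The first part becomes $\mathrm{p.v.}\,\widetilde\mu/(x_1-x_2)$, with $\widetilde\mu$ bounded in $C_c^\infty$. Expanding $\widetilde\mu$ as a Fourier integral reduces it to the Hilbert transform. The other parts become oscillatory integral operators with smooth amplitude, whose phase has mixed derivative $\sim Ld^2$. By H\"ormander's theorem \cite[Chapter IX]{St}, their norms are $O((1+Ld^2)^{-1/2})=O(d_0/d)$, which is summable.
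\end{proof}

\section{Functions of one variable}\label{appB}

\begin{lem}\label{loc}
Let $\|f\|_{L^{2,s}}=1$, $\chi_1\in C_c^\infty(\R)$, and $F^{(r)}=\chi_1\,\widehat f(r\,\cdot)$ for $0<r\le1$.

(i) $\|F^{(r)}\|_{H^\sigma}\lesssim\omega(r)$.

(ii) Let $0\le\rho\le s<\frac12$. If $\rho<s$, or if $\chi_1$ vanishes near $0$, then $\sum_{r\text{ dyadic}}\omega(r)^{-2}\|F^{(r)}\|_{H^\rho}^2\lesssim1$.

(iii) For small $r$, there is a function $E_r$, supported in any prescribed neighborhood of $0$, such that $\mathbf 1_{[-r,r]}\le E_r\le1$, $|\partial^nE_r|\lesssim r^{-n}$ and $\|E_r\|_{H^s}\lesssim1/\omega(r)$.
\end{lem}

\begin{proof}
Let $J$ be a compact neighborhood of $\Supp\chi_1$. For $0\le\rho\le\frac12$,
$$
\|F^{(r)}\|_{H^\rho}^2\lesssim\frac1r\int_{rJ}|\widehat f|^2+r^{2\rho-1}\iint_{rJ\times rJ}\frac{|\widehat f(\xi)-\widehat f(\xi')|^2}{|\xi-\xi'|^{1+2\rho}}\,d\xi\,d\xi',
$$
the double integral being omitted if $\rho=0$. For $s<\frac12$, the first term is controlled, in both (i) and (ii), by Hardy's inequality $\int|\xi|^{-2s}|\widehat f|^2\lesssim1$. For $s\ge\frac12$, split $f$ at $|X|=1/r$. The inner part is $O(\omega(r))$ in $L^1$, and the outer part is $O(r^{1/2})$ in $L^2$. The double integral with $\rho=\sigma$ is bounded, and (i) follows.

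For the second term in (ii), use $\sum_{r\gtrsim|\xi-\xi'|}r^{2\rho-2s}\lesssim|\xi-\xi'|^{2\rho-2s}$ if $\rho<s$. If $\chi_1$ vanishes near $0$, choose $J$ avoiding $0$, so that the sets $rJ$ have bounded overlap.

For (iii), take $E_r=\chi(\cdot/r)$ if $s<\frac12$, and a fixed bump function if $s>\frac12$. If $s=\frac12$, take $E_r=\frac1n\sum_{i=0}^{n-1}\chi(\cdot/(2^ir))$ with $2^n\sim r^{-1/2}$. The $\dot H^{1/2}$ scalar product of the $i$-th and $j$-th bumps is $O(2^{-|i-j|})$. Hence $\|E_r\|_{H^{1/2}}^2\lesssim1/n$.
\end{proof}

The next proof rests on the classical relation between quadratic variation and Besov spaces, for which see Peetre \cite{Pe}.

\begin{lem}\label{comp}
Let $\gamma$ be smooth and real, and let $\chi_1\in C_c^\infty(\R)$. If $\|g\|_2=1$ and $g$ is supported in $|X|\lesssim R$, $R\ge1$, then $W=\chi_1\cdot(\widehat g\circ\gamma)$ satisfies $\|\widehat W\|_1\lesssim R^{1/2+\delta}$ for every $\delta>0$. The constant is uniform for $\gamma$ in a bounded subset of $C^\infty$.
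\end{lem}

\begin{proof}
Let $V(W)=\sup(\sum_i|W(x_{i+1})-W(x_i)|^2)^{1/2}$, the supremum being over increasing sequences. For $x<x'$,
$$|\widehat g(x')-\widehat g(x)|^2\lesssim\int_x^{x'}\big(R|\widehat g|^2+R^{-1}|\widehat g\,'|^2\big).$$
This follows from the Cauchy-Schwarz inequality if $x'-x\le1/R$, and from Sobolev's inequality otherwise. Thus $V(\widehat g)\lesssim R^{1/2}$. Also $\|\partial^n\widehat g\|_\infty\lesssim R^{n+1/2}$.

Cover $\Supp\chi_1$ by $O(R^\delta)$ intervals of length $R^{-\delta}$. On each of them, $\gamma$ is within $O(R^{-3})$ in $C^1$ of a Taylor polynomial $P$ of degree $O(1/\delta)$. Then $\widehat g\circ\gamma-\widehat g\circ P$ has bounded derivative. Moreover $P$ has $O(1/\delta)$ intervals of monotonicity, and monotone changes of variable do not increase $V$. Hence $V(W)\lesssim R^{1/2+\delta}$.

Since $\|W(\cdot+d)-W\|_2^2\le d\,V(W)^2$, the integral of $|\widehat W|$ over each dyadic shell is $O(R^{1/2+\delta})$. The region $|X|\le1$ contributes $O(\|W\|_2)$, and the region $|X|\ge R^2$ contributes $O(R^{-1}\|W'\|_2)$. Both are $O(R^{1/2})$. Summing the $O(\log 2R)$ remaining shells proves the lemma, as $\delta$ is arbitrary.
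\end{proof}

\end{document}
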